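# Massively Parallel Lower Bounds for Distances beyond Linear Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

In the massively parallel computation (MPC) model, near-linear memory per machine suffices to solve connectivity in $O(1)$ rounds and to approximate distances in $\mathrm{poly}(\log\log n)$ rounds. Exact distances and directed reachability have resisted these techniques. Their fastest known algorithm is still repeated squaring, which takes $O(\log n)$ rounds and does not benefit from large machines.

We explain this by a reduction from *Tree Evaluation*, the problem of evaluating a binary tree of $k\times k$ lookup tables. We encode $\Omega(\log k/\log\log k)$ levels of such a tree as a reachability instance on only $k^{1+\eta}$ vertices, for any constant $\eta>0$. A machine that is large relative to this graph is still too small to hold one table.

Under the hypothesis that Tree Evaluation cannot be evaluated asymptotically faster than level by level, we obtain the following.

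- Reachability, exact $s$–$t$ distance and maximum matching size need $\Omega(\log n/\log\log n)$ rounds of MPC, even with $n^{1.99}$ memory per machine and any polynomial total memory. The same bound holds in the Congested Clique.
- With near-linear local memory and polynomial total memory, $(1+\varepsilon)$-approximate distances in unweighted graphs can be computed in $\mathrm{poly}(\log\log n)$ rounds if and only if $\log(1/\varepsilon)\le \mathrm{poly}(\log\log n)$.

The reduction is unconditional, and the lower bounds place no restriction on the algorithm.

## 1 Introduction and Related Work

### 1.1 Massively Parallel Computation

**MPC model.** The input is spread over machines that communicate all-to-all in synchronous rounds [KSV10, GSZ11]. The *local memory* $S$ bounds the number of $O(\log n)$-bit words that a machine can store between rounds, and can send or receive in one round. Local computation and random bits are free. Algorithms must succeed with probability at least $2/3$. For graphs with $n$ vertices and $m$ edges there are three regimes:

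- *strongly sublinear*, where $S=n^\gamma$ with $\gamma<1$;
- *near-linear*, where $S=\tilde O(n)$;
- *strongly superlinear*, where $S=n^\gamma$ with $1<\gamma<2$.

We allow any polynomial number of machines. Our lower bounds therefore also cover the usual total memory of $\tilde O(m)$. Logarithms are to base 2.

### 1.2 Distance Problems and Massively Parallel Computation

Biswas, Dory, Ghaffari, Mitrović and Nazari [BDG+21] used spanners to obtain an $O(\log^{1+o(1)}n)$-approximation of all pairs shortest paths (APSP) in $O(\log^2\log n)$ rounds of near-linear MPC. They asked whether a constant or $1+o(1)$ approximation is possible in $\mathrm{poly}(\log\log n)$ rounds.

Much progress followed. An $O(\log n)$-approximation now takes $O(1)$ rounds [DFKL21]. With slightly superlinear total memory, $\mathrm{poly}(\log\log n)$ rounds suffice for $(1+\varepsilon)$-approximate single-source distances in unweighted graphs [DM24], and $O(\log\log n)$ rounds suffice for a constant approximation in weighted graphs [CQ26]. In the Congested Clique, a constant approximation of weighted APSP takes $O(\log\log\log n)$ rounds [BCC+24].

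None of these algorithms extends to exact distances, which suggests the following question.

> **Question.** *How accurately can distances be computed in $\mathrm{poly}(\log\log n)$ rounds when machines are large? Does any subquadratic local memory give a substantial improvement over repeated squaring?*

**Lower bounds.** An unconditional negative answer would imply new circuit lower bounds [RVW16, DKO14], so an assumption is needed. The usual one is the one-versus-two cycles conjecture, which gives $\Omega(\log n)$ rounds for shortest paths in the strongly sublinear regime [NS22]. Its hard instances have $O(n)$ edges and fit on one near-linear machine. We know of no published superconstant lower bound for distances or reachability, even a conditional one, for general algorithms in the two larger regimes.

**Tree Evaluation.** An instance with alphabet $[k]=\{0,\dots,k-1\}$ and height $h$ is a complete binary tree of height $h$ [CMW+12]. Each leaf carries a value in $[k]$, and each internal node $v$ carries a table $f_v:[k]^2\to[k]$. The value of $v$ is $f_v(a,b)$, where $a$ and $b$ are the values of its children. The task is to find the value of the root.

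Evaluating level by level takes $O(h)$ rounds. With local memory $k^\delta$ for a constant $\delta<2$, no table fits on a machine. Merging $j$ levels in advance produces tables of size $k^{2^j}$, so with polynomial total memory this saves only a constant factor.

### 1.3 Our Contribution

We consider three problems, where $1/n\le\varepsilon\le 1/2$:

- **(P1)** deciding $s$–$t$ reachability in a directed acyclic graph;
- **(P2)** approximating the $s$–$t$ distance in an undirected unweighted graph within $1+\varepsilon$;
- **(P3)** approximating the size of a maximum bipartite matching within $1+\varepsilon$.

For (P1), and for the exact versions of (P2) and (P3), we set $\varepsilon=1/n$. Our main result is unconditional.

**Theorem 1.1.** *Fix constants $1<\gamma<\delta<2$. Suppose that one of (P1)–(P3) can be solved on $n$-vertex graphs in $R$ rounds, with local memory $n^\gamma$ and $\mathrm{poly}(n)$ machines. Let $k=\Theta(n^{\gamma/\delta})$. Then Tree Evaluation with alphabet $[k]$ and height $\lfloor\log k\rfloor$ can be solved w.h.p. in*
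$$O\!\left((R+1)\cdot\frac{\log n\,\log\log n}{\log(1/\varepsilon)}\right)$$
*rounds, with local memory $O(k^\delta)$ and $\mathrm{poly}(k)$ machines.*

For the exact problems the bound is $O((R+1)\log\log n)$. A $\mathrm{poly}(\log\log n)$-round algorithm for any of them would thus evaluate $\log k$ levels of arbitrary tables in $\mathrm{poly}(\log\log k)$ rounds. Our quantitative lower bounds assume that level-by-level evaluation is optimal.

**Hypothesis $\mathrm{TE}(\delta)$**, for a constant $1<\delta<2$. *Every MPC algorithm with local memory $O(k^\delta)$ and $\mathrm{poly}(k)$ machines needs $\Omega(\log k)$ rounds for Tree Evaluation with alphabet $[k]$ and height $\lfloor\log k\rfloor$.*

The input has $\Theta(k^3)$ words, so this is a statement about strongly sublinear MPC. It is an MPC counterpart of the Karchmer–Raz–Wigderson conjecture that composing functions adds up their depths [KRW95]. The Cook–Mertz algorithm [CM24] saves space for Tree Evaluation, but is not known to save depth. We do not know how to derive the hypothesis from the one-versus-two cycles conjecture.

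**Corollary 1.2.** *Assume $\mathrm{TE}(\delta)$ and let $\gamma<\delta$. With local memory $n^\gamma$ and polynomial total memory:*

1. *reachability, exact $s$–$t$ distance and exact maximum matching size need $\Omega(\log n/\log\log n)$ rounds;*
2. *any $R$-round algorithm for (P2) or (P3) has $R+1=\Omega(\log(1/\varepsilon)/\log\log n)$.*

Repeated squaring solves reachability and exact APSP in $O(\log n)$ rounds with polynomial total memory. For these problems Item 1 is therefore optimal up to a $\log\log n$ factor. By contrast, superlinear memory solves connectivity, minimum spanning tree and maximal matching in $O(1)$ rounds [LMSV11]. Item 1 also applies to approximating directed distances within any finite factor.

**Distance Approximations.** Together with a known emulator, Item 2 determines which $1+o(1)$ approximations are possible in $\mathrm{poly}(\log\log n)$ rounds when total memory is polynomial.

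**Corollary 1.3.** *Assume $\mathrm{TE}(\delta)$ for some $\delta>1$. In near-linear MPC with polynomial total memory, $(1+\varepsilon)$-approximate APSP in undirected unweighted graphs has a $\mathrm{poly}(\log\log n)$-round algorithm if and only if $\log(1/\varepsilon)\le\mathrm{poly}(\log\log n)$.*

Our bounds say nothing about constant $\varepsilon$. In particular, the question of [BDG+21] remains open for constant approximations with total memory $\tilde O(m)$.

**Open Problem.** *Can the $\log\log n$ factor in Corollary 1.2 be removed? Does the same bound follow from the one-versus-two cycles conjecture?*

**Extension to Other Models.**

*Congested Clique.* The bounds carry over to this model, and they survive polynomial bandwidth.

**Corollary 1.4.** *Assume $\mathrm{TE}(\delta)$. The bounds of Corollary 1.2 hold in the Congested Clique, even with messages of $n^{\beta}$ bits for any constant $\beta<\delta-1$.*

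*Word RAM.* A slightly weaker bound follows from a different assumption, namely that MPC cannot speed up every sequential program.

**Corollary 1.5.** *Let $1<\gamma<\delta<2$. Suppose that one of the exact problems can be solved in $o(\log n/(\log\log n)^2)$ rounds with local memory $n^\gamma$ and polynomial total memory. Then every word-RAM computation with $N$ words of memory and $T$ steps, where $\log N\le T\le \mathrm{poly}(N)$, can be simulated w.h.p. in $o(T)$ rounds. The simulation uses local memory $O(N^{\delta/2})$ and $\mathrm{poly}(N)$ machines.*

Chung, Ho and Sun [CHS20] rule out general speed-ups of this kind relative to a random oracle, but only up to polylogarithmic factors. Their result is therefore evidence against the conclusion of Corollary 1.5, without contradicting it.

## 2 Overview of Our Techniques

We view a layered directed graph as a nondeterministic program. A vertex is a memory state, and a path is an execution. A graph with $k^{1+\eta}$ vertices can hold one value from $[k]$ and little else.

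To read a table entry $f(a,b)$ in the obvious way, a program holds both $a$ and $b$. This takes $k^2$ vertices, and then a near-linear machine can store the table. We must read $f(a,b)$ while holding only one value at a time.

### 2.1 Storing Half of the Address in an Edge

An edge has two endpoints, so it can be named by two values. We write values as vectors of $D$ small digits. From the state $z$, the program may jump to $z+u$ for any value $u$, and the edge it uses supplies the table entry at $(z,u)$. We want to force $u=b$, although neither $u$ nor $b$ can be stored. For this we use the identity
$$|u-b|^2=\big(|b|^2+2\langle b,z\rangle\big)+|u|^2-2\langle b,z+u\rangle .$$

The first term can be computed before the jump, by recomputing $b$ one digit at a time. The second is known to the edge. The third can be computed after the jump, again by recomputing $b$. All three are integers of size $\mathrm{polylog}\,k$, so the test costs only $O(\log\log k)$ bits.

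### 2.2 Sharing One Register among All Levels

Recomputing $b$ requires lookups at lower levels, and these need a register too. A fresh register for each level would multiply the number of vertices by $k$. So all levels share one register, and each subroutine must work with arbitrary initial contents and restore them.

The other half $a$ of the address can then not be written into the register. We can, however, add it to the register, and recover $f(a,b)$ by polynomial interpolation along a line. Each level multiplies the size of the graph by $\mathrm{polylog}\,k$, so we can afford $\Theta(\log k/\log\log k)$ levels.

### 2.3 Related Constructions

Working in a register with arbitrary contents is the idea of catalytic computation [BCK+14]. The interpolation step is due to Cook and Mertz [CM24]. Their procedure uses three registers of full length, which would give at least $k^3$ vertices.

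The distance test is a form of Behrend's convexity argument [Beh46], with parameters in the range of the dense Ruzsa–Szemerédi graphs of Alon, Moitra and Sudakov [AMS12]. Selecting one matching of a Ruzsa–Szemerédi graph by subgraphs placed on both of its sides comes from streaming lower bounds [AR20, CKP+21]. These show that reachability needs $n^{2-o(1)}$ space for $o(\sqrt{\log n})$ passes. Streaming bounds, including the one for approximate distances in [AHS25], rely on a fixed division of the input among players. They do not apply to MPC, where machines can replicate and rearrange the input.

What is new here is the combination of the two ideas into a recursion with a single register, and the resulting reduction.

## 3 Reading a Table with One Register

Fix a constant $\eta>0$, and let $k$ be sufficiently large. Set
$$c=\lceil 4/\eta\rceil,\qquad q=\lceil(\log k)^c\rceil,\qquad D=\lceil\log k/\log q\rceil .$$
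Let $p$ be a prime with $Dq+1<p\le 4Dq$. Put $Q=\{0,\dots,q-1\}$ and $Z=\mathbb F_p^D$.

We write each value in $[k]$ in base $q$, as a vector in $Q^D$, and we identify $\mathbb F_p$ with $\{0,\dots,p-1\}$. Inner products and norms are always taken over the integers.

### 3.1 Programs

**Definition 3.1.** A *program* of width $w$ and length $L$ is a directed graph with layers $0,\dots,L$, in which every arc goes from one layer to the next. Each layer is a copy of $Z\times W$, where $|W|=w$ and $W\supseteq Q$. The program *outputs* $d\in Q$ if, for every $z\in Z$, the set of vertices of layer $L$ reachable from $(z,0)$ in layer $0$ is exactly $\{(z,d)\}$.

We build new programs from programs that have a common workspace $W$ and a common length $L$. A vertex of a new layer is a tuple $(z;r,A,X,\kappa)$, where
$$z\in Z,\quad r\in W,\quad A\in\mathbb F_p,\quad 0\le X<4p^2,\quad \kappa\in\{0,1,2\}.$$
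We use two deterministic operations.

- A *step* is one layer of arcs that applies a partial function to the tuple. Where the function is undefined or its result is out of range, there is no outgoing arc, and we say that the step *rejects*.
- To *read* a digit $d$, we insert a program that outputs $d$. It acts on $(z,r)$ and leaves $A,X,\kappa$ unchanged. We follow it by one step that may use $r=d$ and that resets $r$ to $0$.

Started with $r=0$, a read has exactly one outcome, whatever the value of $z$, unless its final step rejects. It takes $L+1$ layers.

The sum $z+u$ of $z\in Z$ and $u\in Q^D$, taken over the integers, lies in the box $Y=\{0,\dots,p+q-2\}^D$. Since $p>Dq$,
$$|Y|\le p^D(1+q/p)^D\le p^De^{Dq/p}<3p^D .$$
We can therefore fix an injection $Y\to Z\times\{0,1,2\}$, and use it to *store* a vector $y\in Y$ in the pair $(z,\kappa)$. The program inserted by a read restores $z$ and does not touch $\kappa$, so it preserves the stored vector.

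### 3.2 Algorithm

Let $b\in Q^D$ be a vector whose digits can be read, and let $F:Z\times Q^D\to\mathbb F_p$ be any function.

> **Lookup$(F,b)$**
>
> 1. For $j=1,\dots,D$: read $b_j$ and add $b_j^2+2b_jz_j$ to $X$.
> 2. *Jump.* This layer has one outgoing arc for each $u\in Q^D$. The arc for $u$ subtracts $F(z,u)$ from $A$, adds $|u|^2$ to $X$, and stores $y=z+u$ in $(z,\kappa)$.
> 3. For $j=1,\dots,D$: read $b_j$ and subtract $2b_jy_j$ from $X$.
> 4. Reject unless $X=0$.
> 5. For $j=1,\dots,D$: read $b_j$ and subtract $b_j$ from the coordinate $y_j$ of the stored vector.
> 6. Replace $(z,\kappa)$ by $(y,0)$.

### 3.3 Analysis

**Lemma 3.2.** *Lookup$(F,b)$ has $3D(L+1)+3$ layers. From the vertex $(z;0,A,0,0)$, the set of vertices reachable at its end is exactly $\{(z;0,A-F(z,b),0,0)\}$.*

*Proof.* The number of layers is immediate. After Step 1 we have $X=|b|^2+2\langle b,z\rangle$. Consider a path that takes the arc for $u$ in Step 2. Just after that arc,
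$$X\le 2Dq^2+2Dqp<4p^2 .$$
Step 3 only decreases $X$, and it ends with
$$X=|b|^2+2\langle b,z\rangle+|u|^2-2\langle b,z+u\rangle=|u-b|^2\ge0 .$$
So $X$ stays in range throughout, and the path survives Step 4 exactly when $u=b$.

In that case $A$ has become $A-F(z,b)$, and the stored vector is $z+b$. Step 5 changes this vector to $z$, one coordinate at a time, without leaving $Y$. Step 6 returns it to the register. $\square$

## 4 From Tree Evaluation to Reachability

In this section we prove the graph-theoretic statement behind Theorem 1.1. A *column* of a table $f$ is the list $f(\cdot,u)$ for one fixed $u\in[k]$.

**Theorem 4.1.** *For every $\eta>0$ there is a constant $C$ such that the following holds for all large $k$ and all $h\ge1$. For every Tree Evaluation instance with alphabet $[k]$ and height $h$, and for every digit of its root value, there is a program that outputs this digit. Its register space $Z$, width $w$ and length $L$ satisfy*
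$$|Z|\le k^{1+\eta}\qquad\text{and}\qquad w(L+1)\le(\log k)^{Ch}.$$
*The vertex set does not depend on the instance. For each pair of vertices, the presence of an arc is a function of at most one leaf value or one column of one table, whose position does not depend on the instance.*

### 4.1 Algorithm

We proceed by induction on the height. For a digit $d$ of a leaf, take $W=Q$ and a single layer of arcs $(z,0)\to(z,d)$.

Now consider a node with table $f$, whose children have values $a$ and $b$. Suppose that programs for all digits of $a$ and $b$ have been built. We build a program for digit $i$ of $f(a,b)$.

Extend $f$ by zeros to $Q^D\times Q^D$. For each $u\in Q^D$, let $F(\cdot,u)$ be the polynomial over $\mathbb F_p$ in $D$ variables, of degree less than $q$ in each variable, such that
$$F(x,u)=\text{digit $i$ of }f(x,u)\qquad\text{for all }x\in Q^D .$$
This polynomial is determined by the column $f(\cdot,u)$. Its total degree is at most $D(q-1)\le p-2$.

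> **Evaluate.** For each $\omega\in\mathbb F_p\setminus\{0\}$ in turn:
>
> (A) For $j=1,\dots,D$: read $a_j$ and replace $z_j$ by $\omega z_j+a_j \pmod p$.
>
> (B) Run Lookup$(F,b)$.
>
> (C) For $j=1,\dots,D$: read $a_j$ and replace $z_j$ by $\omega^{-1}(z_j-a_j)\pmod p$.

The loop variables are determined by the layer, so they need no memory. The new workspace consists of all tuples $(r,A,X,\kappa)$, and we identify $d\in Q$ with $(0,d,0,0)$. All programs built at the same height have the same workspace and the same length, as the induction requires.

### 4.2 Correctness Analysis

**Lemma 4.2.** *Evaluate outputs digit $i$ of $f(a,b)$.*

*Proof.* Suppose that an iteration starts at $(z;0,A,0,0)$. Step (A) changes the register to $a+\omega z$. The reads are valid while the register changes, because the inserted programs are correct for every register content. By Lemma 3.2, Step (B) has a single outcome, in which $F(a+\omega z,b)$ has been subtracted from $A$ and all else is restored. Step (C) returns the register to $z$.

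Hence, from $(z;0,0,0,0)$, exactly one vertex of the last layer is reachable. It is $(z;0,A,0,0)$ with
$$A=-\sum_{\omega\neq0}g(\omega),\qquad\text{where } g(\omega)=F(a+\omega z,b).$$
The polynomial $g$ has degree at most $p-2$. The sum $\sum_{\omega\ne0}\omega^e$ equals $-1$ for $e=0$ and vanishes for $1\le e\le p-2$. Therefore $A=g(0)=F(a,b)$, which is the required digit. $\square$

### 4.3 Size Analysis

Let $w_h$ and $L_h$ be the width and length at height $h$, so that $w_0=q$ and $L_0=1$. Each level adds the fields $A$, $X$ and $\kappa$, which gives
$$w_{h+1}=12p^3w_h\le p^4w_h .$$
Each iteration has $5D(L_h+1)+3\le13DL_h$ layers. As $p>Dq\ge13D$,
$$L_{h+1}\le13pDL_h\le p^2L_h .$$
For $h\ge1$ it follows that $w_h(L_h+1)\le2p^{6h+1}\le p^{8h}$. Since $p\le(\log k)^{c+2}$, we may take $C=8(c+2)$.

To bound the register space, we use $q^D\le kq$, $\ D\le\log k$ and $\log(4\log k)/\log q\le2/c$. These give
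$$|Z|=p^D\le q^D(4\log k)^D\le kq\cdot4\log k\cdot k^{2/c}\le k^{1+\eta}.$$

Finally, the instance enters the construction only in leaf layers and jump layers. An arc of a leaf layer depends on one leaf value. In a jump layer, the two endpoints of a potential arc determine $u$, because the encoding of $Y$ is injective. The presence of that arc then depends only on the column $f(\cdot,u)$ of the corresponding table. This completes the proof of Theorem 4.1. $\blacksquare$

## 5 Implementation in MPC

We first turn a program into instances of (P1)–(P3).

**Lemma 5.1.** *Consider a program that outputs a bit $d\in\{0,1\}$, and let $B\ge w(L+1)$. Then $d$ can be decided by solving one instance of (P1), or one instance of (P2) or (P3) with $\varepsilon\le1/B$. The instance has at most $2|Z|B$ vertices, and each of its edges is either fixed or corresponds to one arc of the program.*

*Proof.* Let $s$ be the vertex $(\mathbf 0,0)$ of the first layer, and let $t$ be the vertex $(\mathbf 0,1)$ of the last layer. Then $s$ reaches $t$ exactly when $d=1$, which handles (P1).

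For (P2), ignore the directions of the arcs. An $s$–$t$ path of length $L$ must advance one layer with every edge. So the distance is $L$ if $d=1$, and at least $L+2$ otherwise. Since $(1+\varepsilon)L<L+2$, a $(1+\varepsilon)$-approximation distinguishes the two cases.

For (P3), call the vertices $(z,0)$ of the first layer *sources*, and the vertices $(z,1)$ of the last layer *sinks*. Let $I<|Z|B$ be the number of vertices in the inner layers. Form a bipartite graph as follows:

- it has a left vertex $v^+$ for each source and each inner vertex $v$;
- it has a right vertex $v^-$ for each sink and each inner vertex $v$;
- it has an edge $u^+v^-$ for each arc $u\to v$ for which both copies exist, and an edge $v^+v^-$ for each inner vertex $v$.

The edges $v^+v^-$ form a matching of size $I$. Its augmenting paths correspond to the directed paths from sources to sinks. If $d=0$ there are none, so this matching is maximum.

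If $d=1$, choose a path from $(z,0)$ to $(z,1)$ for every $z\in Z$. These paths are vertex-disjoint: if the paths for $z\ne z'$ met, then $(z',1)$ would be reachable from $(z,0)$, contrary to Definition 3.1. So the maximum matching has size $I+|Z|>(1+\varepsilon)I$. $\square$

We use the standard facts that sorting and aggregation take $O(1)$ rounds with polynomial local memory [GSZ11]. Moreover, when the local memory is $k^\delta$ with $\delta>1$, a list of $k$ words can be copied to $\mathrm{poly}(k)$ machines in $O(1)$ rounds, along a tree of degree $k^{\delta-1}$.

Assume the setting of Theorem 1.1. Put $\eta=(\delta/\gamma-1)/3$, take $C$ from Theorem 4.1, and let
$$h=\left\lfloor\frac{\min\{\eta\log k,\ \log(1/\varepsilon)\}}{C\log\log k}\right\rfloor .$$

**Lemma 5.2.** *If $h\ge1$, then any $\mathrm{poly}(k)$ Tree Evaluation instances with alphabet $[k]$ and height at most $h$ can be solved simultaneously, w.h.p., in $O(R+1)$ rounds with local memory $O(k^\delta)$ and $\mathrm{poly}(k)$ machines.*

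*Proof.* We compute the bits of all root values in parallel. For one bit, replace each entry of the root table by that bit of the entry. The root value is then $0$ or $1$. Apply Theorem 4.1 to its least significant digit, and apply Lemma 5.1 with $B=(\log k)^{Ch}$.

By the choice of $h$, we have $B\le k^\eta$ and $B\le1/\varepsilon$. The graph thus has at most $2k^{1+2\eta}$ vertices. This is at most $n$ for large $k$, since $n=\Theta(k^{1+3\eta})$. Add isolated vertices to reach exactly $n$.

To construct the graph, assign one machine to each pair of vertices. By Theorem 4.1, this machine needs at most one leaf value or one column, and it knows in advance which one. We gather the columns by sorting and then copy them, in $O(1)$ rounds. Each machine decides locally whether its edge is present. One more sorting step packs the edges onto the input machines of the graph algorithm.

That algorithm uses local memory $n^\gamma=O(k^\delta)$. We run $O(\log k)$ independent copies of it in parallel and take the majority of the resulting decisions. A union bound over all bits and all instances completes the proof. $\square$

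*Proof of Theorem 1.1.* If $h=0$, then $\log(1/\varepsilon)=O(\log\log n)$, and level-by-level evaluation already meets the stated bound.

Otherwise $h=\Theta(\log(1/\varepsilon)/\log\log n)$, because $\varepsilon\ge1/n$. Apply Lemma 5.2 to all subtrees in the lowest $h$ levels, replace their roots by leaves, and repeat. There are $\lceil\lfloor\log k\rfloor/h\rceil=O(\log n/h)$ phases, each of $O(R+1)$ rounds. $\blacksquare$

*Proof of Corollary 1.2.* Increasing $\gamma$ if necessary, we may assume $1<\gamma<\delta$. By $\mathrm{TE}(\delta)$, the bound in Theorem 1.1 is $\Omega(\log n)$. Rearranging gives $R+1=\Omega(\log(1/\varepsilon)/\log\log n)$, and setting $\varepsilon=1/n$ gives Item 1. $\blacksquare$

## 6 Application for Approximate Shortest Paths

The "only if" direction of Corollary 1.3 is Item 2 of Corollary 1.2. The other direction follows from known tools. We use the near-additive emulator of Dory and Parter.

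**Fact 6.1** ([DP20, Section 3]). *Let $G$ be an undirected unweighted graph and let $0<\varepsilon\le 1/2$. There are a number $\beta=(\varepsilon^{-1}\log\log n)^{O(\log\log n)}$ and a random weighted graph $H$ on $V(G)$, with $\tilde O(n)$ edges in expectation, such that*
$$d_G(u,v)\le d_H(u,v)\le(1+\varepsilon)\,d_G(u,v)+\beta\qquad\text{for all }u,v.$$
*Each vertex selects its weighted edges using only shared random bits and its distances to the vertices within distance $\beta$ of it.*

With polynomially many near-linear machines, a min-plus product takes $O(1)$ rounds, since each entry can be given to a machine that receives one row and one column. Repeated squaring therefore finds all distances up to $\beta/\varepsilon$ in
$$O(\log(\beta/\varepsilon))=O\big(\log\log n\cdot\log(\varepsilon^{-1}\log\log n)\big)$$
rounds.

From these distances we build $O(\log n)$ independent copies of $H$ and keep the sparsest, which has $\tilde O(n)$ edges w.h.p. We send it to $n$ machines, one for each source. Distances up to $\beta/\varepsilon$ are already known exactly. For larger distances, $H$ gives a $(1+2\varepsilon)$-approximation. Rescaling $\varepsilon$ proves Corollary 1.3. $\blacksquare$

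## 7 Applications in Congested Clique and Word RAM

*Proof of Corollary 1.4.* Consider an $R$-round Congested Clique algorithm with messages of $O(n^\beta+\log n)$ bits. We may assume that $R\le\log n$ and $\beta\ge0$. The state of a node is determined by its random bits, its incident edges and the messages it has received. The last two take $\tilde O(n^{1+\beta})$ words.

Choose $\gamma$ with $1+\beta<\gamma<\delta$. After the edges are sorted by endpoint, $n$ machines with local memory $n^\gamma$ simulate the algorithm round for round. Corollary 1.2 now applies. $\blacksquare$

For Corollary 1.5 we use the standard word RAM. It has $O(1)$ registers and words of $O(\log N)$ bits, and it makes at most one memory access per step. Its instructions are computable by Boolean formulas of depth $O(\log\log N)$, as addition, multiplication, comparisons and shifts are.

*Proof of Corollary 1.5.* Let $k$ be the least power of two with $k^2\ge N$, and let $n=\lfloor k^{\delta/\gamma}\rfloor$. We write an address as a pair in $[k]^2$.

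We simulate $\tau\le\log N$ steps at a time, starting from a snapshot of the memory. Within such a block, call the current registers together with the list of writes made so far the *history*. It has $O(\log^2N)$ bits. One step updates the history as follows.

1. Formulas of depth $O(\log\log N)$ compute the bits of the address to be read. Two balanced trees of concatenations assemble them into values $a,b\in[k]$.
2. Bit $j$ of the snapshot at that address is $f_j(a,b)$, for a table $f_j$ that is fixed throughout the block.
3. Formulas of depth $O(\log\log N)$ replace this word by the latest write to the same address in the history, if there is one, and execute the instruction.

Boolean gates and concatenations are tables over $[k]$. After unfolding, each bit of the final history is therefore the value of a Tree Evaluation instance of height $O(\tau\log\log N)$. We make the tree complete by padding it with projection tables.

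For the exact problems, Lemma 5.2 handles height $\Theta(\log N/\log\log N)$. So we can take $\tau=\Theta(\log N/(\log\log N)^2)$ and compute the final history in $O(R+1)$ rounds. Applying its writes to the snapshot takes $O(1)$ more rounds. The total is $O((R+1)T/\tau)=o(T)$ rounds, with local memory $O(k^\delta)=O(N^{\delta/2})$. $\blacksquare$
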